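\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\SBL}{\mathsf{SBL}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\IS}{\mathrm{I}\Sigma_1}
\newcommand{\cut}[2]{\langle #1\mid #2\rangle}

\title{Strong and inner cut-elimination for $\mathsf{SBL}$\\ and its extensions}
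\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a wide class of second order logic calculi we show in $\IS$ that cut-eliminability
for first-order sequents implies strong normalization for derivations of all sequents.
This strengthens Arai's theorem on $\SBL$ without a stronger termination principle,
and extends it to $\Pi^1_m$-Separation and Bar Induction for every $m\geq 2$.
We also determine which of the calculi with comprehension, separation and bar induction
rules contain their own cut-free derivations. Arai's question on $\SBL_1$ has a negative answer.
\end{abstract}

\section{Introduction}

The logic calculus $\SBL$ of T.~Arai \cite{SBL} is modelled on the theory
$\Pi^1_2\mbox{-Sep}+\BI\;(=\Delta^1_2\mbox{-CA}+\BI)$.
Arai embeds its derivations of first-order sequents in a stratified calculus, and gives there one
reduction strategy, which terminates by a descent of ordinals below
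$\psi_{\Omega_1}\varepsilon_{I+1}$. Other sequents are treated by the joker of
P.~P\"appinghaus \cite{Pap}. The joker needs a rule $(BI)_2$ that adds no derivable sequent.
Arai asks whether the calculus $\SBL_1$ without this rule has \emph{inner} cut-elimination,
that is, whether the cut-free derivations can be found in $\SBL_1$ itself.

For full second order logic, cut-eliminability is due to W.~Tait \cite{Tait}, and strong
normalization to J.-Y.~Girard \cite{Girard}; see \cite{DJS} for the classical sequent calculus.
These proofs do not tell which principle is needed for a given fragment.
The existence of cut-free derivations is calibrated by Arai \cite{Arai17} for $\Pi^1_n$-abstracts,
and by K.~Terui \cite{Terui} for parameter-free logics.
R.~Akiyoshi and Terui \cite{AT} treat strong normalization for parameter-free polymorphism.
G.~Dowek and A.~Miquel \cite{DM} derive strong normalization for an intuitionistic theory
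from the 1-consistency of any theory in which it has a realizability interpretation.
The ordinals of $\Delta^1_m\mbox{-CA}+\BI$ for $m\geq3$ are determined in \cite{Arai23}
through infinitary derivations.

We prove two theorems. Theorem \ref{th:strong} concerns every calculus whose rules are restricted only by
the pattern of second-order quantifiers and variables. It says that over $\IS$ the termination of
\emph{every} sequence of reductions, from a derivation of \emph{any} sequent, is equivalent to
cut-eliminability for first-order sequents. For the calculus $\SBL^m$ with $\Pi^1_m$-Separation
and Bar Induction, strong normalization is therefore equivalent to the 1-consistency of
$\Delta^1_m\mbox{-CA}+\BI$, so the principle used is optimal. For $\SBL=\SBL^2$ Arai's ordinal suffices.

Theorem \ref{th:inner} decides inner cut-elimination for a family of calculi that contains $\SBL$ and
$\SBL_1$. For $\SBL_1$ it holds for $\Pi^1_2$-sequents and fails for a $\Sigma^1_2$-sentence.
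For the calculus with $\Pi^1_n$-abstracts it holds if $n\geq2$ and fails if $n=1$.
Thus for $n=1$ the calibration in \cite{Arai17} cannot be read in the inner sense.

Several of our tools are known. The reductions are those of \cite{DJS}, directed by polarity and
written in the term notation of \cite{CH,MM}. Reducibility by orthogonality goes back to Girard and Krivine,
and its use as a syntactic translation is the idea of \cite{DM}. What we add is that each calculus can carry out
its own reducibility proof, including the rules for separation and bar induction, without any induction axiom.
Jokers and the absorption of cuts are due to P\"appinghaus; see also \cite{BBK}.
We use a second joker, which absorbs comprehension axioms instead of cuts.

Section \ref{sec:calc} introduces the calculi and states the theorems.
In Section \ref{sec:pol} we define the reductions and derive Theorem \ref{th:strong} from Main Lemma \ref{mlem}.
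Section \ref{sec:inner} treats inner cut-elimination, and Section \ref{sec:main} contains the proof of the Main Lemma.

\section{The logic calculi}\label{sec:calc}

We follow the notation of \cite{SBL}. Formulas are in negation normal form, sequents are finite sets of
formulas, and second-order variables and relation symbols are unary. We assume infinitely many constants,
relation symbols and function symbols of each arity, so that other relations can be written as
$R(f(r_1,\dots,r_k))$. The letter $T$ stands for a free second-order variable or a relation symbol, and $r$ for a
first-order term. An \emph{abstract} is a formula with a designated variable $x$.
We write $A\subset B$ for $\forall x(\lnot A\lor B)$, and $A\subset X\subset B$ for $(A\subset X)\land(X\subset B)$,
where $X$ does not occur in $A,B$. A formula without second-order quantifiers is \emph{first-order}.

\begin{definition}\rm
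Every \emph{calculus} has the axioms $\Gamma,\lnot Tr,Tr$ and the rules
\[
\frac{\Gamma,A_i}{\Gamma}(\lor)\quad
\frac{\Gamma,A_0\quad\Gamma,A_1}{\Gamma}(\land)\quad
\frac{\Gamma,F[r/x]}{\Gamma}(\exists_1)\quad
\frac{\Gamma,F[a/x]}{\Gamma}(\forall_1)
\]
\[
\frac{\Gamma,F[T/X]}{\Gamma}(\exists_2)\quad
\frac{\Gamma,F[U/X]}{\Gamma}(\forall_2)\quad
\frac{\Gamma,\lnot C\quad C,\Delta}{\Gamma,\Delta}(cut).
\]
The main formula $A_0\lor A_1,\dots,\forall XF$ belongs to $\Gamma$, and the eigenvariables $a,U$ do not occur in $\Gamma$.
In addition it has the rules
\[
\frac{\Gamma,F[A/X]}{\Gamma}(CA)\qquad\qquad\frac{\Gamma,A\subset B}{\Gamma}(Sep)
\]
with main formulas $\exists XF$ and $\exists X(A\subset X\subset B)$ in $\Gamma$, for certain \emph{allowed} pairs
$(\exists XF,A)$ and $(A,B)$. The two sets of allowed pairs are primitive recursive, and closed under renaming
of variables and substitution of first-order terms.
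\end{definition}

Weakening is admissible without cuts, and we use it silently.

\begin{definition}\rm
A formula is \emph{isolated} if, in each of its subformulas $QXF$, the variable $X$ does not occur in the scope of a
second-order quantifier of $F$. We consider the classes
\begin{equation}\label{eq:chain}
\At\subset\FO\subset\Pi^1_1\subset\Iso\subset\Pi^1_2\subset\Pi^1_3\subset\cdots\subset\All .
\end{equation}
$\At$ consists of the abstracts $Tx$, $\FO$ of the first-order formulas, $\Iso$ of the isolated formulas, and $\All$ of all formulas.
$\Pi^1_1$ consists of $F$ and $\forall XF$ for first-order $F$.
$\Pi^1_2$ is the closure of $\Iso$ under $\land,\lor,\forall x,\exists x,\forall X$.
For $n\geq2$, $\Sigma^1_n$ consists of the negations of $\Pi^1_n$-formulas, and $\Pi^1_{n+1}$ is the closure of
$\Sigma^1_n$ under the same operations.

The calculus $\G(\Psi)$ allows $(CA)$ for $A\in\Psi$, and has no $(Sep)$. Put $\G=\G(\All)$.
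Adding $\BI$ allows $(CA)$ whenever $\exists XF$ is isolated.
Adding $\Sep_m$, where $m\geq2$, allows $(Sep)$ for $A\in\Pi^1_m$ and $B\in\Sigma^1_m$. Put
\[
\SBL^m=\G(\Iso)+\BI+\Sep_m .
\]
\end{definition}

The calculi of \cite{SBL} are $\SBL=\SBL^2$ and $\SBL_1=\G(\At)+\BI+\Sep_2$.

\begin{definition}\rm
The \emph{skeleton} of a formula is the labelled forest obtained from its formation tree by keeping only the
second-order quantifiers and the literals $Xr,\lnot Xr$ with a free or bound variable $X$, and erasing the terms $r$.
A calculus is \emph{regular} if whether a pair is allowed depends only on the skeletons of its two components.
\end{definition}

Membership in $\FO,\Iso,\Pi^1_n,\Sigma^1_n$ $(n\geq2)$ depends only on the skeleton. Hence $\G$, $\SBL^m$ and $\SBL_1$ are regular.

In Section \ref{sec:pol} we embed each derivation $P$ as a derivation $P'$ in a polarized version of $\G$, and define
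Gentzen-style reductions there. Consider the following statements on a calculus $\Lc$.
\begin{description}
\item[$\SN(\Lc)$:] For every $\Lc$-derivation $P$, the lengths of the reduction sequences from $P'$ are bounded.
\item[$\CE(\Lc)$:] Every sequent derivable in $\Lc$ has a cut-free derivation in $\Lc$.
\item[$\CE^0(\Lc)$:] The same for first-order sequents.
\end{description}

\begin{theorem}\label{th:strong}
For every regular calculus $\Lc$,
\[
\IS\vdash\SN(\Lc)\leftrightarrow\CE^0(\Lc).
\]
Moreover $\SN(\Lc)$ is true for every calculus $\Lc$.
\end{theorem}

\begin{theorem}\label{th:inner}
Let $\Psi$ be one of the classes $(\ref{eq:chain})$, and $m\geq2$.
\begin{enumerate}
\item For $\Lc=\G(\Psi)+\BI$, with or without $\Sep_m$, $\CE(\Lc)$ holds iff $\Pi^1_1\subset\Psi$.
\item $\CE(\G(\Psi))$ holds iff $\Psi\neq\Pi^1_1$.
\item $\CE(\G(\Psi)+\Sep_m)$ holds iff $\Pi^1_m\subset\Psi$.
\item In $\SBL_1$ every derivable sequent of $\Pi^1_2$-formulas has a cut-free derivation.
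The $\Sigma^1_2$-sentence $\exists X\exists Y(X0\land Y0)$ is derivable and has none.
\end{enumerate}
In all positive cases the cut-free derivation is obtained primitive recursively from the given derivation $P$ and any normal form of $P'$.
\end{theorem}

\begin{cor}\label{cor}
For each $m\geq2$ the statements $\SN(\SBL^m)$, $\CE(\SBL^m)$, $\CE^0(\SBL^m)$ and the 1-consistency of
$\Delta^1_m\mbox{\rm -CA}+\BI$ are equivalent over $\IS$.
\end{cor}

The Main Lemma of \cite{SBL} yields $\CE^0(\SBL)$ by a descent below $\psi_{\Omega_1}\varepsilon_{I+1}$.
By Theorem \ref{th:strong} the same principle yields $\SN(\SBL)$.

\medskip\noindent{\bf Remark}.
As in \cite{SBL}, the single reduction steps take place in an auxiliary calculus.
We do not assign ordinals to these steps, so we do not obtain an ordinal assignment for $\G$ of the kind Takeuti sought.
Also, when a cut can be moved into either premise, the polarity of its formula decides the direction.
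We do not know whether Theorem \ref{th:strong} holds for reductions that allow both directions, as in \cite{UB}.

\section{The polarized calculus $\G'$}\label{sec:pol}

Formulas $Tr$, $A\land B$, $\exists xA$, $\exists XF$ are \emph{positive}, and their negations are \emph{negative}.
For an abstract $A$ let $A^+$ be the positive abstract $\exists zA$, with $z$ a new variable.

\begin{definition}\rm
Proof variables $\alpha,\beta,\gamma,\kappa$ have a sign. \emph{Terms} and \emph{commands}, together called
\emph{expressions}, are generated as follows, up to renaming of bound variables.
\begin{enumerate}
\item A variable is a term of its sign. For a command $c$, $\mu\alpha.c$ is a term of the sign opposite to $\alpha$.
\item The \emph{tuples} $(t_1)$ and $(t_1,t_2)$ of terms are positive terms.
\item $\lambda(\alpha_1).c$ and $\lambda(\alpha_1,\alpha_2).c$ are negative terms.
\item For terms $s,t$ of opposite signs, $\cut{s}{t}=\cut{t}{s}$ is a command.
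\end{enumerate}
A \emph{value} is any term other than a positive $\mu$-term. The following \emph{reductions} may be applied
anywhere in an expression. Here $u$ is a value, and $t_i$ has the sign of $\alpha_i$.
\begin{align*}
(\mu)&& \cut{\mu\alpha.c}{u}&\to c[u/\alpha]\\
(\lambda)&& \cut{(t_1)}{\lambda(\alpha_1).c}&\to\cut{t_1}{\mu\alpha_1.c}\\
&& \cut{(t_1,t_2)}{\lambda(\alpha_1,\alpha_2).c}&\to\cut{t_1}{\mu\alpha_1.\cut{t_2}{\mu\alpha_2.c}}
\end{align*}
An expression $e$ is $\SN$ if the lengths of the reduction sequences from $e$ are bounded. This is a $\Sigma^0_1$-property.
\end{definition}

A command is a redex in at most one way. Reduction does not change the outermost constructor of a term,
and it is preserved by substitution of values for variables.

\begin{proposition}[$\IS$]\label{prp:sn}
\begin{enumerate}
\item If $\cut{s}{t}$ is $\SN$, so are $s$ and $t$.
\item Variables are $\SN$, and so are tuples and $\lambda$-terms with $\SN$ components.
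If $u$ is $\SN$ and is not a $\mu$-term, then $\cut{u}{\alpha}$ is $\SN$.
\item If the value $u$ and the command $c[u/\alpha]$ are $\SN$, so is $\cut{\mu\alpha.c}{u}$.
\item If the contractum of a $(\lambda)$-redex is $\SN$, so is the redex.
\end{enumerate}
\end{proposition}
\bprf
1 is clear. In 2 no reduction at the root is ever possible.
For 3 let $k,l$ be bounds for $u$ and $c[u/\alpha]$. A reduction sequence makes $i$ steps $c\to^*c_1$ and $j\leq k$
steps $u\to^*u_1$, and then possibly passes to $c_1[u_1/\alpha]$ and makes $h$ further steps. Since
$c[u/\alpha]\to^*c_1[u/\alpha]\to^*c_1[u_1/\alpha]$, with $i$ steps in the first part, we have $i+h\leq l$.
So $k+l+1$ is a bound. In 4 every step made before the contraction of the root can be made in the contractum instead,
so the bound increases by one.
\eprf

\begin{definition}\rm
A derivation in $\G'$ is an expression together with a typing by the following rules, under declarations $\alpha:A$
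in which $\alpha$ has the sign of $A$.
\begin{enumerate}
\item A variable has its declared type. $\cut{s}{t}$ is typed if $s:A$ and $t:\lnot A$ for some $A$.
We have $\mu\alpha.c:A$ if $c$ is typed under $\alpha:\lnot A$.
\item $(t_1,t_2):A_1\land A_2$ if $t_i:A_i$, and $\lambda(\alpha_1,\alpha_2).c:\lnot(A_1\land A_2)$ if $c$ is typed under $\alpha_i:A_i$.
\item $(t):\exists xF$ if $t:F[r/x]$, and $(t):\exists XF$ if $t:F[A/X]$ for a \emph{positive} abstract $A$.
\item $\lambda(\alpha).c$ has type $\lnot\exists xF$, resp.\ $\lnot\exists XF$, if $c$ is typed under $\alpha:F[a/x]$, resp.\
$\alpha:F[U/X]$. The eigenvariable occurs neither in that type nor in the other declarations.
\end{enumerate}
A command typed under $\alpha_1:\lnot A_1,\dots,\alpha_k:\lnot A_k$ is a derivation of the sequent $A_1,\dots,A_k$.
\end{definition}

Typings are preserved by substituting a term for a proof variable of the same type, a first-order term for $a$, or a
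positive abstract for $U$; the last substitution changes no sign. Hence every reduction acts on derivations and preserves
the end-sequent. The step $(\mu)$ moves a cut up to the places where its formula is introduced. The step $(\lambda)$ is
Gentzen's principal reduction, in which the witness of a quantifier replaces the eigenvariable.

\begin{proposition}\label{prp:nf}
A normal derivation of $\Gamma$ in $\G'$ yields a cut-free $\G$-derivation of $\Gamma$ whose rules $(CA)$ use only
abstracts from the given typing.
\end{proposition}
\bprf
Let $\Gamma$ consist of the negations of the declared types. By induction we turn a normal command into a cut-free derivation
of $\Gamma$, and a normal term $t:A$ into one of $\Gamma,A$. A variable gives a sequent containing $\lnot A,A$, which
is derivable without $(cut)$ and $(CA)$. Tuples and $\lambda$-terms give logical inferences, and for $\mu\alpha.c$ we take the derivation for $c$.
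In a typed normal command one side is a variable $\alpha:\lnot A$. The other side then gives $\Gamma,A$, and $A\in\Gamma$.
\eprf

We now define the embedding. For a term $q:A\subset B$ put
\begin{align*}
e(q,\beta)&=\lambda(\alpha).\cut{((\alpha,\beta))}{q}&&:\lnot A^+\quad\mbox{under }\beta:\lnot B,\\
i&=\lambda(\kappa).\cut{\kappa}{\lambda(\alpha,\beta).\cut{(\alpha)}{\beta}}&&:A\subset A^+,\\
j(q)&=\lambda(\kappa).\cut{\kappa}{\lambda(\gamma,\beta).\cut{\gamma}{e(q,\beta)}}&&:A^+\subset B,\\
\mathit{sep}(q)&=((i,j(q)))&&:\exists X(A\subset X\subset B).
\end{align*}
These are the obvious derivations, with $A^+$ as the witness for $X$.

\begin{definition}\label{df:emb}\rm
Let $P$ be a derivation in any calculus. First replace each negative abstract $A$ of a $(CA)$ by $A^+$, using a cut with
a $\G(\At)$-derivation of $\lnot F[A/X],F[A^+/X]$. A regular calculus is closed under this change.

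Fix a variable $\alpha_A:\lnot A$ for each formula $A$, and define the command $P'$ by recursion.
An axiom becomes $\cut{\alpha_{Tr}}{\alpha_{\lnot Tr}}$. For an immediate subderivation $P_k$ with minor or cut formula
$B_k$ let $t_k=\mu\alpha_{B_k}.P_k'$. A cut becomes $\cut{t_0}{t_1}$. An inference with main formula $A$ becomes
$\cut{t}{\alpha_A}$, where $t$ is
\begin{itemize}
\item $(t_0,t_1)$ for $(\land)$, and $(t_0)$ for $(\exists_1),(\exists_2),(CA)$;
\item $\lambda(\alpha_{B_0}).P_0'$ for $(\forall_1),(\forall_2)$;
\item $\lambda(\alpha_{B_0},\beta).P_0'$ or $\lambda(\beta,\alpha_{B_0}).P_0'$ for $(\lor)$, with a dummy $\beta$;
\item $\mathit{sep}(t_0)$ for $(Sep)$.
\end{itemize}
\end{definition}

To speak about expressions inside a calculus we use a constant for each expression, and function symbols for
the constructors, for simultaneous substitution given by a finite list, and for renaming bound variables apart.
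We also use relation symbols for equality, for the syntactic categories (variable, tuple, value, positive term, etc.),
and for $\SN$. A \emph{basic sentence} is the universal closure of one of the following quantifier-free formulas:
\begin{itemize}
\item an equality axiom for these symbols, or a true closed literal without $\SN$;
\item a clause of Proposition \ref{prp:sn};
\item one of the usual laws of syntax. These give the category of a constructed or substituted expression,
the symmetry of commands, the commutation of substitution with the constructors, and the laws for identity,
renaming and composite substitutions.
\end{itemize}
Thus $\SN$ is an atomic predicate here, and no induction axiom is basic. There are finitely many schemata, and
$\IS$ proves that all their closed instances are true in the intended reading.

\begin{mlemma}\label{mlem}
Let $\Lc$ be regular. From an $\Lc$-derivation $P$ one obtains primitive recursively, and provably in $\IS$, a finite set $\Theta$ of
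basic sentences and an $\Lc$-derivation of the first-order sequent $\lnot\Theta,\SN(P')$.
\end{mlemma}

\noindent{\bf Proof} of Theorem \ref{th:strong}.
Argue in $\IS$. If $\SN(\Lc)$ holds, Proposition \ref{prp:nf} gives cut-free $\G$-derivations.
A cut-free derivation of a first-order sequent has no second-order inference, so $\CE^0(\Lc)$ follows.

Conversely assume $\CE^0(\Lc)$, and let $P$ be an $\Lc$-derivation. By the Main Lemma $\lnot\Theta,\SN(P')$ has a cut-free
first-order derivation. By Herbrand's theorem the atom $\SN(P')$ is a propositional consequence of finitely many closed instances of $\Theta$.
Closed terms are evaluated primitive recursively, so the truth of an atom is a $\Sigma^0_1$-property.
By bounded $\Sigma^0_1$-comprehension, which is available in $\IS$, the true atoms among the finitely many that occur form a coded set.
This truth assignment satisfies all the instances. Hence $P'$ is $\SN$.

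Finally, the calculus that allows all pairs is regular, and is sound for full second-order structures.
So it satisfies $\CE^0$ by the cut-free completeness of first-order logic. Therefore it satisfies $\SN$, and so does every calculus.
\eprf

\section{Inner cut-elimination}\label{sec:inner}

\subsection{Jokers}

\begin{proposition}\label{prp:joker}
Let $J$ be a sentence such that $\Gamma,J$ and $\Gamma,\lnot J$ have cut-free $\Lc$-derivations, and let $\Gamma$ have a
cut-free $\G$-derivation. Then $\Gamma$ has a cut-free $\Lc$-derivation in each of the following cases.
\begin{enumerate}
\item $\Lc$ allows all pairs $(\exists XF,J)$.
\item $\Lc$ contains $\BI$, $J$ is isolated, and $\Gamma\subset\Pi^1_2$.
\end{enumerate}
\end{proposition}
\bprf
Call $C$ an \emph{image} of $B$ if it results from $B$ by replacing some subformula occurrences by $J$ or $\lnot J$.
We show by induction on a cut-free $\G$-derivation of $\Delta$: if $\Delta^*\supset\Gamma$ contains an image of each member of
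$\Delta$, then $\Delta^*$ has a cut-free $\Lc$-derivation. The choice $\Delta=\Delta^*=\Gamma$ then proves the proposition.

If $\Delta^*$ contains $J$ or $\lnot J$, use the hypothesis. Otherwise an axiom $\Delta$ gives an axiom $\Delta^*$, and the
image of a main formula has the same outermost symbol as that formula. For a rule other than $(CA)$ apply the induction hypothesis
and the same rule, with a fresh eigenvariable if needed. For $(CA)$ with minor formula $F[A/X]$, let
$\exists XF^*\in\Delta^*$ be the image of the main formula. Then $F^*[J/X]$ is an image of $F[A/X]$.
Apply the induction hypothesis to $\Delta^*,F^*[J/X]$, and then $(CA)$ with the abstract $J$.

In case 2 restrict the claim to $\Delta^*\subset\Pi^1_2$. Then $\exists XF^*$ is isolated, so the pair is allowed,
and $F^*[J/X]$ is again isolated. The other rules also preserve $\Pi^1_2$ upwards.
\eprf

We use the two jokers
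\[
B_0\equiv\forall X\forall y(\lnot Xy\lor Xy)\in\Pi^1_1,\qquad
K\equiv\forall X\exists Y\forall y(Xy\leftrightarrow Yy)\in\Pi^1_2 .
\]
Both have cut-free derivations in $\G(\At)$. The first is the one used in \cite{SBL}.

For an abstract $A$ put $C_A\equiv\exists Y\forall y(A(y)\leftrightarrow Yy)$. Replacement of equivalents, proved by induction on $F$, gives
\begin{equation}\label{eq:ext}
\G(\At)\vdash\lnot C_A,\lnot F[A/X],\exists XF .
\end{equation}

\begin{proposition}\label{prp:abs}
\begin{enumerate}
\item (P\"appinghaus) If $\Lc$ contains $\BI$ and derives $\Gamma$, then $\Gamma,\lnot B_0$ has a cut-free $\Lc$-derivation.
\item Let $\Psi$ be closed under substitution of first-order terms and of symbols $T$ for free variables.
If $\G(\Psi)$ derives $\Gamma$, then $\Gamma,\lnot K$ has a cut-free $\G(\Psi)$-derivation.
\end{enumerate}
\end{proposition}
\bprf
1. Add the isolated sentence $\lnot B_0\equiv\exists X\exists y(Xy\land\lnot Xy)$ to every sequent.
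Replace a cut on $C$ by $(\land)$, $(\exists_1)$ and a $(CA)$ with main formula $\lnot B_0$ and abstract $C$.

2. Let $\mathcal E$ be the set of formulas $\exists\vec z\,\lnot C_A$, where $A\in\Psi$ and $\vec z$ is a possibly empty list
of variables of both orders. By (\ref{eq:ext}) we can replace each $(CA)$ by a cut, if we add to all sequents the existential closures of the
formulas $\lnot C_A$ concerned. This gives a $\G(\At)$-derivation of $\Gamma$ together with finitely many members of $\mathcal E$.
Since $\G(\At)$ is two-sorted first-order logic, Gentzen's theorem removes its cuts.

It remains to show: if $\Delta,\Delta_1$ has a cut-free $\G(\At)$-derivation and $\Delta_1\subset\mathcal E$, then
$\Delta,\lnot K$ has a cut-free $\G(\Psi)$-derivation. We use induction on the derivation. The literals of an axiom are in $\Delta$.
If the main formula is in $\Delta$, add the minor formulas to $\Delta$ and repeat the inference.
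If it is in $\Delta_1$ and has a nonempty prefix $\exists\vec z$, the minor formula is in $\mathcal E$, and the induction hypothesis suffices.
Otherwise the main formula is some $\lnot C_A$ with $A\in\Psi$. Moving it to $\Delta$, we obtain $\Delta,\lnot C_A,\lnot K$ as in the first case.
Now $\lnot C_A$ is the minor formula of the $(CA)$ with main formula $\lnot K$ and abstract $A$. This inference gives $\Delta,\lnot K$.
\eprf

\noindent{\bf Proof} of the positive parts of Theorem \ref{th:inner}.
Let $P$ derive $\Gamma$. By Theorem \ref{th:strong} and Proposition \ref{prp:nf}, any normal form of $P'$ gives a cut-free $\G$-derivation of $\Gamma$.
Parts 1 and 4 follow from Propositions \ref{prp:abs}.1 and \ref{prp:joker} with $J=B_0$.

Part 2 for $\Psi\supset\Pi^1_2$ follows from Propositions \ref{prp:abs}.2 and \ref{prp:joker} with $J=K$.
This argument applies equally to the cumulative prenex classes $\Pi^1_n$, $n\geq2$.
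For $\Psi=\At,\FO,\Iso$ all abstracts in $P'$ are in $\Psi$, and $\Psi$ is closed under substitution of its own members.
So all reducts have their abstracts in $\Psi$, and Proposition \ref{prp:nf} suffices.

If $\Pi^1_m\subset\Psi$, the rule $(Sep)$ is derivable in $\G(\Psi)$ with $A$ as the witness. So part 3 follows from part 2.
All these constructions are primitive recursive.
\eprf

\subsection{Counterexamples}

In each example we call certain formulas \emph{bad}, relative to an assignment of values to the variables. Two complementary literals
are never both bad. We check that whenever the lower sequent of an inference other than a cut consists of bad formulas, so does one of its
upper sequents, possibly after the value of the eigenvariable is changed. Then no sequent of bad formulas has a cut-free derivation.

Relation and function symbols outside arithmetic are interpreted trivially.
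A formula is in \emph{separation form} if it is of the shape $\exists X(A\subset X\subset B)$.

\begin{proposition}\label{prp:c1}
\begin{enumerate}
\item $S_0\equiv\exists X\exists Y(X0\land Y0)$ is derivable in $\G(\At)+\BI$, and has no cut-free derivation in $\G(\At)+\BI+\Sep_m$.
\item Some sentence derivable in $\G(\At)+\BI$ has no cut-free derivation in $\G(\FO)+\BI+\Sep_m$.
\end{enumerate}
\end{proposition}
\bprf
If $A$ is isolated, so is $C_A$, which is therefore derivable by $\BI$.
By (\ref{eq:ext}), $\G(\At)+\BI$ derives everything that $\G(\Iso)$ derives.

1. $S_0$ is derived with the abstract $Rx\lor\lnot Rx$. Let the bad formulas be $S_0$ and those of the forms
$\exists Y(T0\land Y0)$, $T0\land C$ and $T0$. As $S_0$ is neither isolated nor in separation form, only $(\exists_2)$ introduces it.
The formula $\exists Y(T0\land Y0)$ is not in separation form, so its minor formulas are bad. At $(\land)$ take the left premise.

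2. Let $\Phi(X,x)$ be a first-order formula of arithmetic, positive in $X$, which expresses Tarski's truth clauses for sentences in
negation normal form. Put
\[
\mathrm{Fix}(X)\equiv\forall x(Xx\leftrightarrow\Phi(X,x)),\qquad S_1\equiv\exists X\exists Y(\mathrm{Fix}(X)\land Y0).
\]
Let $I(x)\equiv\forall Z(\forall z(\Phi(Z,z)\to Zz)\to Zx)$. The Knaster--Tarski argument for $\mathrm{Fix}(I)$ instantiates $Z$ only by
variables and by the isolated abstract $\Phi(I,x)$. So $\G(\Iso)$ derives $S_1$.

Interpret formulas in $\mathbb N$, with all free second-order variables empty. The only solution of $\mathrm{Fix}$ is the truth set,
so $\mathrm{Fix}(E)$ is false for every first-order $E$. Let the bad formulas be $S_1$, the false first-order formulas, and the formulas
$\exists Y(\mathrm{Fix}(E)\land Y0)$ and $\mathrm{Fix}(E)\land C$ with $E$ first-order. Since $S_1$ is not isolated, only first-order
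abstracts are allowed for it. The check is now as in 1.
\eprf

\begin{proposition}\label{prp:c2}
$\CE(\G(\Pi^1_1))$ fails.
\end{proposition}
\bprf
Call a formula \emph{flat} if none of its second-order quantifiers is in the scope of another.
Let $Ax$ be the conjunction of the basic axioms of arithmetic, the equality axioms including
$\forall X\forall x\forall y(x=y\land Xx\to Xy)$, and the induction axiom for sets. It is flat.
Let $\mathcal O(x)$ be a $\Pi^1_1$-formula defining the hyperjump of $\emptyset$.
Let $\theta(Y)$ say that $Y$ is the $\omega$-th Turing jump of $\mathcal O$. It is built by connectives and number
quantifiers from first-order formulas and formulas $\mathcal O(r)$, so $\theta(E)$ is flat for flat $E$.
The theory $\Pi^1_1\mbox{-CA}_0$ proves $S_2\equiv\exists Y\theta(Y)$. Hence $\G(\Pi^1_1)$ derives $\lnot Ax,S_2$.

By the Gandy basis theorem there is a $\beta$-model $M$ such that the hyperjump of every $Z\in M$ is Turing reducible to $\mathcal O$
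\cite[Theorem VII.2.11]{Simpson}. Consider assignments whose second-order values are in $M$.
Let the bad formulas be $S_2$ and the flat formulas that are false in the full standard model.

A $\Pi^1_1$-abstract $E$ with parameters in $M$ defines a set recursive in $\mathcal O$. So every minor formula $\theta(E)$ of $S_2$ is bad.
If a flat $\exists XF$ is false, then $F$ is first-order, and $F[E/X]$ is flat and false.
If a flat $\forall XF$ is false, a counterexample exists in the $\beta$-model $M$, and we assign it to the eigenvariable.
The first-order rules are clear. As $\lnot Ax$ and $S_2$ are bad, the sequent has no cut-free derivation.
\eprf

\begin{proposition}\label{prp:c3}
Let $1\leq n<m$. Put $\Psi_1=\Iso$, and $\Psi_n=\Pi^1_n$ for $n\geq2$.
Some sequent derivable in $\G(\At)+\Sep_m$ has no cut-free derivation in $\G(\Psi_n)+\Sep_m$.
\end{proposition}
\bprf
Let $M$ be the minimum $\beta$-model of $\Pi^1_n\mbox{-CA}_0$. It satisfies $\Sigma^1_n$-AC and does not satisfy
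$\Delta^1_{n+1}$-CA \cite[\S\S VII.5--VII.7]{Simpson}. Call an abstract \emph{safe} if, for all values of its parameters in $M$,
the set it defines over $M$ belongs to $M$. Isolated abstracts are safe by iterated $\Pi^1_1$-comprehension.
For $n\geq2$, choice brings each formula of $\Pi^1_n$ to the usual prenex form. Hence all subformulas of members of $\Psi_n$, and
their negations, are safe. Substituting a safe abstract for a parameter preserves safety.

Choose prenex $A\in\Pi^1_{n+1}$ and $B\in\Sigma^1_{n+1}$ that define over $M$ the same set, which is not in $M$.
Let their first-order matrices begin with a vacuous first-order quantifier. With $z$ vacuous, the sequent
\[
\Gamma=\{\lnot(A\subset B),\ \exists X\exists z(A\subset X\subset B)\}
\]
is false in $M$, and has no subformula in separation form. It is derived by $(Sep)$ and a cut on $\exists X(A\subset X\subset B)$.

Call a formula \emph{tame} if $A_1$ is safe for each of its subformulas $\exists Y(A_1\subset Y\subset B_1)$.
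If $F$ is tame and $E\in\Psi_n$, then $F[E/X]$ is tame. Indeed, a subformula in separation form either lies within an instance of $E$ or $\lnot E$,
or its quantifier $\exists Y$ comes from $F$. In the latter case it is an instance of a subformula of $F$ in separation form, since $Y$ does not occur in $E$.
The other rules clearly pass tameness from main to minor formulas.

Let the bad formulas be the tame formulas false in $M$. The rule $(CA)$ is sound in $M$ because its abstract is safe.
The rule $(Sep)$ with a tame main formula is sound because the extension of $A_1$ is a witness in $M$.
The other rules are sound in any structure, and $\Gamma$ consists of bad formulas.
\eprf

Propositions \ref{prp:c1}, \ref{prp:c2} and \ref{prp:c3} give all negative parts of Theorem \ref{th:inner}.

\medskip\noindent{\bf Proof} of Corollary \ref{cor}.
The first three statements are equivalent by Theorem \ref{th:strong} and the proof of Theorem \ref{th:inner}.1, which is formalizable
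in $\IS+\SN(\SBL^m)$. The comparison of $\CE^0$ with 1-consistency follows the standard argument; cf.\ \cite{SBL,Arai17}.

Relativize numbers to the isolated predicate which says that $x$ belongs to every set that respects equality, contains $0$ and is closed under successor.
Relativize sets to those that respect equality. This preserves the classes $\Iso,\Pi^1_m,\Sigma^1_m$.
Induction and bar induction are then derived by $\BI$, arithmetical comprehension by isolated abstracts, and
$\Delta^1_m$-comprehension by $\Sep_m$. So each $\Sigma^0_1$-theorem of $\Delta^1_m\mbox{-CA}+\BI$ is derivable in $\SBL^m$ from true universal
sentences. Under $\CE^0(\SBL^m)$ it has a cut-free first-order derivation from them, and hence is true.

Conversely let $P$ be an $\SBL^m$-derivation of a first-order sequent $\Gamma$. Argue in $\Sigma^1_m\mbox{-AC}+\BI$.
If $\Gamma$ has no cut-free derivation, it has a countermodel with domain $\mathbb N$. Let the second-order variables range over all sets.
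Each inference of $P$ is then sound. Isolated abstracts define sets by $\Pi^1_1$-comprehension.
Choice brings the formulas of a $(Sep)$ to prenex form and provides the separating set.
For isolated $\exists XF$, replace the maximal subformulas of $F$ that begin with a second-order quantifier by sets.
It remains to prove $F[A/X]\to\exists XF$ for arithmetical $F$. This follows from $\omega$-model reflection, a consequence of bar induction
\cite[Theorem VIII.5.4]{Simpson}: take the extension of $A$ in a coded $\omega$-model of $F[A/X]$.

Thus the theory proves, uniformly in $P$, the $\Sigma^0_1$-sentence that $\Gamma$ has a cut-free derivation.
Finally $\Sigma^1_m\mbox{-AC}+\BI$ is interpreted in $\Delta^1_m\mbox{-CA}+\BI$ by the constructible sets, with arithmetical sentences
preserved; see \cite[VII.5.13, VII.6.9, VII.6.16]{Simpson} and \cite[\S1]{Arai23}.
\eprf

\section{Proof of Main Lemma \ref{mlem}}\label{sec:main}

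We translate each formula into a reducibility predicate with the same skeleton. Below $t\in\Red_A$ means $\Red_A(t)$, and so on.

\begin{definition}\rm
By recursion we define formulas $\Val_A$ and $\Red_A$ for all $A$, and $W_Q$ for positive $Q$. Each has one free first-order variable.
\begin{align*}
W_{Tr}(w)&\equiv Tw\\
W_{A\land B}(w)&\equiv\exists s\exists t\,(w=(s,t)\land\Red_A(s)\land\Red_B(t))\\
W_{\exists xF}(w)&\equiv\exists s\,(w=(s)\land\Red_F(s))\\
W_{\exists XF}(w)&\equiv\exists X\exists s\,(w=(s)\land\Red_F(s))\\
\Val_Q(v)&\equiv(v\mbox{ is a positive variable})\\
&\qquad\lor\exists w\,(w=v\land(w\mbox{ is a tuple})\land\SN(w)\land W_Q(w))\\
\Val_{\lnot Q}(t)\equiv\Red_{\lnot Q}(t)&\equiv(t\mbox{ is a negative term})\land\forall v\,(\Val_Q(v)\to\SN\cut{v}{t})\\
\Red_Q(s)&\equiv(s\mbox{ is a positive term})\land\forall t\,(\Red_{\lnot Q}(t)\to\SN\cut{s}{t})
\end{align*}
\end{definition}

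The argument of $\Val_A$ and $\Red_A$ never occurs in a literal $Tr$ with $T$ taken from $A$. So the basic equality axioms suffice to
replace it by an equal one.

\begin{proposition}\label{prp:skel}
\begin{enumerate}
\item $\Val_A$, $\Red_A$ and, for positive $A$, $W_A$ have the skeleton of $A$. They do not depend on the first-order terms in $A$.
\item For a positive abstract $A$, $\Red_{F[A/X]}\equiv\Red_F[W_A/X]$.
\end{enumerate}
\end{proposition}
\bprf
1. Each clause uses each preceding predicate exactly once. $\Red_{\lnot Q}$ contains $\Val_Q$ negated, and $\Red_Q$ contains $\Red_{\lnot Q}$ negated.

2. Prove the identity for $W$, $\Val$ and $\Red$ simultaneously by induction on $F$. The substitution changes the sign of no subformula,
and $W_{A(r)}(w)\equiv W_A(w)\equiv(Xw)[W_A/X]$.
\eprf

\begin{proposition}\label{prp:red}
For all formulas the following are derivable in $\G(\At)$ from basic sentences.
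\begin{enumerate}
\item $\Red_A$ consists of $\SN$ terms of the sign of $A$. $\Val_A$ consists of values, contains all variables of that sign, and is contained in $\Red_A$.
\item If $s\in\Red_A$ and $t\in\Red_{\lnot A}$, then $\cut{s}{t}$ is $\SN$.
\item If $\alpha$ has the sign of $\lnot A$, and $c[u/\alpha]$ is $\SN$ for all $u\in\Val_{\lnot A}$, then $\mu\alpha.c\in\Red_A$.
\end{enumerate}
Let $Q$ be one of $A_1\land A_2$, $\exists xA_1$, $\exists XA_1$.
\begin{enumerate}\setcounter{enumi}{3}
\item $W_Q\subset\Val_Q$.
\item Let $\alpha_k$ have the sign of $A_k$. If $c[\vec u/\vec\alpha]$ is $\SN$ for all $u_k\in\Val_{A_k}$, and for all $X$ in the third case,
then $\lambda(\vec\alpha).c\in\Red_{\lnot Q}$.
\end{enumerate}
\end{proposition}
\bprf
1. Let $Q$ be positive. The members of $\Val_Q$ are $\SN$ variables or tuples, and the positive variables are among them.
By Proposition \ref{prp:sn}.1 the members of $\Red_{\lnot Q}$ are $\SN$. By \ref{prp:sn}.2 the negative variables belong to $\Red_{\lnot Q}$.
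By \ref{prp:sn}.1 again the members of $\Red_Q$ are $\SN$. The inclusion $\Val_Q\subset\Red_Q$ is immediate, and so is 2.

3. For either sign of $A$ we must show that $\cut{\mu\alpha.c}{u}$ is $\SN$ for all $u\in\Val_{\lnot A}$.
This follows from 1 and Proposition \ref{prp:sn}.3.

4. By 1 and Proposition \ref{prp:sn}.2 the members of $W_Q$ are $\SN$ tuples.

5. Taking $u_k=\alpha_k$ shows that $c$ is $\SN$. So $\cut{v}{\lambda(\vec\alpha).c}$ is $\SN$ for positive variables $v$.
Let $Q\equiv A_1\land A_2$ and $v=(t_1,t_2)$ with $t_k\in\Red_{A_k}$, and rename $\vec\alpha$ apart.
For $u_1\in\Val_{A_1}$, 3 gives $\mu\alpha_2.c[u_1/\alpha_1]\in\Red_{\lnot A_2}$. By 2,
$\cut{t_2}{\mu\alpha_2.c}[u_1/\alpha_1]$ is $\SN$. By 3 and 2 once more,
$\cut{t_1}{\mu\alpha_1.\cut{t_2}{\mu\alpha_2.c}}$ is $\SN$, and Proposition \ref{prp:sn}.4 applies.
For a quantifier one such step suffices. In the case $\exists XA_1$ we open the quantifier of $W_Q$ with an eigenvariable, and use the hypothesis for that variable.
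\eprf

Let $\Lc$ be regular, and let $P$ be an $\Lc$-derivation of $A_1,\dots,A_l$. By Definition \ref{df:emb} we may assume that its rules $(CA)$
have positive abstracts. By recursion on $P$ we construct an $\Lc$-derivation, from basic sentences, of
\begin{equation}\label{eq:adeq}
\forall u_1\cdots\forall u_l\Bigl(\bigwedge_{k}\Val_{\lnot A_k}(u_k)\to\SN(P'\sigma)\Bigr),
\qquad\sigma=[u_1/\alpha_{A_1},\dots,u_l/\alpha_{A_l}].
\end{equation}
Taking $u_k=\alpha_{A_k}$ in (\ref{eq:adeq}) then gives the Main Lemma.

We reason in $\Lc$, and fix $\vec u$ as in (\ref{eq:adeq}). The numbers 1--5 refer to Proposition \ref{prp:red}.
In the notation of Definition \ref{df:emb}, the induction hypothesis and 3 give
\begin{equation}\label{eq:ih}
t_k\sigma\in\Red_{B_k}
\end{equation}
for each premise. For an inference with main formula $A$ we have $P'=\cut{t}{\alpha_A}$.
By 1 and 2 it then suffices to show $t\sigma\in\Red_A$.

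\medskip\noindent{\bf Case 1}. An axiom or a cut: Use 1 and 2, and (\ref{eq:ih}) for the cut.

\medskip\noindent{\bf Case 2}. $(\land)$ or $(\exists_1)$: By (\ref{eq:ih}) and Proposition \ref{prp:skel}.1 we have $t\sigma\in W_A$. Use 4 and 1.

\medskip\noindent{\bf Case 3}. $(\lor)$, $(\forall_1)$ or $(\forall_2)$: The induction hypothesis is the premise of 5.
For $(\forall_2)$ note that the eigenvariable does not occur in the lower sequent, and hence not in the assumptions $\Val_{\lnot A_k}(u_k)$.
So we may generalize over it.

\medskip\noindent{\bf Case 4}. $(\exists_2)$ or $(CA)$, with main formula $\exists XF$ and abstract $E$:
By (\ref{eq:ih}) and Proposition \ref{prp:skel}.2 we have
\[
\exists s\,(t\sigma=(s)\land\Red_F(s))[W_E/X].
\]
If $E\equiv Tx$, then $W_E(w)\equiv Tw$, and $(\exists_2)$ gives $W_{\exists XF}(t\sigma)$.
For $(CA)$ the pair $(W_{\exists XF}(t\sigma),W_E)$ has the same skeletons as the allowed pair $(\exists XF,E)$.
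By regularity it is allowed, and $(CA)$ gives $W_{\exists XF}(t\sigma)$. Now use 4 and 1.
This case includes the rule $\BI$.

\medskip\noindent{\bf Case 5}. $(Sep)$, with main formula $\exists X(A\subset X\subset B)$:
Put $q=t_0\sigma$. Then $q\in\Red_{A\subset B}$ and $t\sigma=\mathit{sep}(q)$.
The typing of $\mathit{sep}(q)$ has the witness $A^+$, but $W_{A^+}$ need not be an allowed abstract.
We obtain a substitute for it by separation.

For $a\in\Val_A$ and $b\in\Val_{\lnot B}$, two applications of 4 and 1 give
$((a,b))\in\Red_{\exists x(A\land\lnot B)}$. So $\cut{((a,b))}{q}$ is $\SN$ by 2. By 5,
\begin{equation}\label{eq:e}
e(q,b)\in\Red_{\lnot A^+}\quad\mbox{for all }b\in\Val_{\lnot B}.
\end{equation}
Define
\[
\mathcal A(w)\equiv W_{A^+}(w),\qquad
\mathcal B(w)\equiv\forall b\,(\Val_{\lnot B}(b)\to\SN\cut{w}{e(q,b)}).
\]
From 4 and (\ref{eq:e}) we get $\mathcal A\subset\mathcal B$. The abstracts $\mathcal A$ and $\mathcal B$ have the skeletons of $A$ and $B$.
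By regularity $(Sep)$ applies to them, and after a cut we may assume
$\mathcal A\subset U\subset\mathcal B$ for a new variable $U$.

We claim $i\in\Red_{A\subset U}$. By two applications of 5, together with 1 and 2, it suffices to show that $\cut{(a)}{b}$ is $\SN$ for
$a\in\Val_A$ and $b\in\Val_{\lnot Ux}$. Now $(a)$ is an $\SN$ tuple in $\mathcal A\subset U$. So $(a)\in\Val_{Ux}$, and the claim follows.

Next we claim $j(q)\in\Red_{U\subset B}$. In the same way it suffices to show that $\cut{v}{e(q,b)}$ is $\SN$ for
$v\in\Val_{Ux}$ and $b\in\Val_{\lnot B}$. If $v$ is a variable, then $v\in\Val_{A^+}$, and (\ref{eq:e}) applies.
Otherwise $v$ equals a member of $U\subset\mathcal B$, and the definition of $\mathcal B$ applies.

By 4 and 1 we obtain $(i,j(q))\in\Red_{A\subset U\subset B}$. An application of $(\exists_2)$ with the variable $U$ gives
$\mathit{sep}(q)\in W_{\exists X(A\subset X\subset B)}$, and we conclude by 4 and 1.

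\medskip
In each case a fixed pattern of inferences is added to derivations that are built by recursion on formulas and on $P$.
Hence the construction is primitive recursive, and its correctness is verified in $\IS$. This proves Main Lemma \ref{mlem}.
\eprf

\end{document}
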